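\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{\huge Multivalued Shattering by a Greedy Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\medskip\noindent{\scshape Proof:}}{\hfill $\Box$\medskip\par}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the F\"uredi--Sali extension of the theorem of
Sauer, Perles and Shelah, Vapnik and Chervonenkis to $k$-ary codes.

Their theorem concerns codes of length $n$ in which, for each pair of symbols
$i<j$, no $s_{i,j}$ coordinates carry all the patterns formed by $i$ and $j$.
It bounds the size of such a code by a sum of multinomial coefficients of order
$n^p$, where $p=\sum(s_{i,j}-1)$, and states that the exponent is optimal.
We read a codeword once, from right to left, and greedily collect some of its
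coordinates into shattered sets. Two codewords never yield the same sets, as one
sees at the first coordinate where they differ. This gives the full multinomial
bound, with no induction on the code and no recurrence to solve.
An explicit code gives the lower bound.
\end{abstract}

\section{Introduction}
Throughout, $[n]=\{1,\ldots,n\}$ is the set of coordinates and
$(k)=\{0,\ldots,k-1\}$ is an alphabet of $k\ge2$ symbols. A \emph{code} is a set
$\C\subseteq(k)^n$, and its members $\mathbf c=c_1\ldots c_n$ are \emph{codewords}.
For symbols $i<j$, a set $S\subseteq[n]$ is \emph{$(i,j)$-shattered} by $\C$ if every
function $S\to\{i,j\}$ is the restriction of a codeword. This property survives
when $S$ shrinks or $\C$ grows, and every nonempty code $(i,j)$-shatters the empty set.
For two symbols it is the subject of a classical result.

\begin{thm}\label{thm:sauer}
{\rm [Sauer \cite{Sa}, Perles, Shelah \cite{Sh}, Vapnik, Chervonenkis \cite{VC}]}\enskip
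A code $\C\subseteq(2)^n$ with no $(0,1)$-shattered $s$-set has at most
$\binom n0+\cdots+\binom n{s-1}$ codewords.
\end{thm}

Over larger alphabets, Karpovsky and Milman \cite{KM} and Steele \cite{St} excluded
$s$-sets carrying all $k^s$ patterns, and obtained a sharp bound exponential in $n$.
Haussler and Long \cite{HL} proved polynomial bounds in terms of several other
dimensions. Recently Hanneke, Meng, Moran and Shaeiri \cite{HMMS} found the sharp bound
for the Daniely--Shalev-Shwartz dimension by the polynomial method.

F\"uredi and Sali imposed one restriction for each pair of symbols. No pair can be left
out if the bound is to be polynomial, as the code $\{i,j\}^n$ shows. The purpose of this
note is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
{\rm [F\"uredi and Sali \cite{FS}]}\enskip
Let $s_{i,j}$, $0\le i<j\le k-1$, be positive integers and put $p=\sum_{i<j}(s_{i,j}-1)$.
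If, for every $i<j$, the code $\C\subseteq(k)^n$ has no $(i,j)$-shattered set of size
$s_{i,j}$, then
\begin{equation}\label{eq:main}
|\C|\le\sum_{0\le\alpha_{i,j}\le s_{i,j}-1}
\binom{n}{\alpha_{0,1},\alpha_{0,2},\ldots,\alpha_{k-2,k-1},\,n-\sum_{i<j}\alpha_{i,j}}
=O(n^p).
\end{equation}
For fixed $p$ and $n\to\infty$ there are codes of size $\Omega(n^p)$ that satisfy the
hypothesis.
\end{thm}

Terms with $\sum\alpha_{i,j}>n$ are zero. By the definition of multinomial coefficients,
the sum counts the systems $(S_{i,j})_{i<j}$ of pairwise disjoint subsets of $[n]$ with
$|S_{i,j}|<s_{i,j}$. There are at most $(n+1)^{s_{i,j}-1}$ choices for $S_{i,j}$, so the
sum is at most $(n+1)^p$. We shall give every codeword a system of its own.

\section{Earlier proofs and related ideas}
Nothing quoted in this section is used later.

Two short proofs of (\ref{eq:main}) appear in \cite{FS}. Both delete a coordinate and
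replace the code by $1+\binom k2$ auxiliary codes. The branching proof repeats this $n$
times, keeps account of the total size, and then has to recover shattered sets of the
original code from the history of each branch. The induction proof derives a recursive
inequality for the extremal function, treats $n=1$ as a clique problem, and compares the
result with the recurrence for multinomial coefficients.

A third route goes through an inequality due to Pajor \cite{Pa} for $k=2$ and to
Vershynin \cite[Theorem 1.2]{Ve} in general: $|\C|$ is at most the total number of boxes
$\prod_{t\in I}\{a_t,b_t\}$, $a_t\ne b_t$, contained in the projections $\C\vert_I$,
where $I=\emptyset$ contributes one. Grouping the coordinates of a box according to their
pairs $\{a_t,b_t\}$ yields (\ref{eq:main}). The inequality is proved by induction on $n$,
using a counting lemma which compares the boxes of a code with those of all its slices.

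The argument below needs neither auxiliary codes nor a comparison of their sizes.
Its sets are shattered because the rule that builds them tests exactly this.
What is left to prove is injectivity, and that involves two codewords, one coordinate
and one pair of symbols.

The closest earlier argument is the Pajor--Vershynin induction. We keep from it the
observation, also present in \cite{FS}, that a set shattered by two slices can be extended
by the slicing coordinate. Our reading of the sum (\ref{eq:main}) is that of the branching
proof. For binary codes, shattering along a fixed order of the coordinates was developed
by Anstee, R\'onyai and Sali \cite{ARS}, and the existence of injections into the shattered
sets was studied by Aharoni, Linial and Meshulam \cite{ALM}. The plan of labelling objects
so that one of two equal labels could be extended is familiar from Seidenberg's proof
\cite{Se} of the Erd\H os--Szekeres theorem.

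\section{Proof of the upper bound}\label{sec:proof}
For a string $u$, let $\C_u$ be the set of codewords that begin with $u$.

\paragraph{The greedy rule.}
Given $\mathbf c\in\C$, start with all the sets $S_{i,j}$ empty and do the following for
$t=n,n-1,\ldots,1$.
\begin{quote}
Let $j=c_t$. If $\C_{c_1\ldots c_{t-1}}$ $(i,j)$-shatters $S_{i,j}\cup\{t\}$ for some $i<j$,
then add $t$ to $S_{i,j}$ for the least such $i$.
\end{quote}
Call the final system $(S_{i,j})_{i<j}$ the \emph{record} of $\mathbf c$. Its sets are
pairwise disjoint, and for $0\le t\le n$,
\begin{equation}\label{eq:tail}
\C_{c_1\ldots c_t}\ \text{ $(i,j)$-shatters }\ S_{i,j}\setminus[t].
\end{equation}
Indeed, this set is either empty or passed the test, in a subcode of
$\C_{c_1\ldots c_t}$, when its least element was added. The case $t=0$ gives
$|S_{i,j}|<s_{i,j}$. Hence every record is one of the systems counted in (\ref{eq:main}).

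\paragraph{Distinct codewords have distinct records.}
Suppose that $\mathbf c\ne\mathbf c'$ have the same record. Let $t$ be the first coordinate
where they differ, say $c_t=i<j=c'_t$, and let $u=c_1\ldots c_{t-1}$.
By (\ref{eq:tail}), both $\C_{ui}$ and $\C_{uj}$ $(i,j)$-shatter $S=S_{i,j}\setminus[t]$.
So every pattern in $\{i,j\}^S$ occurs in $\C_u$ both with $i$ and with $j$ at coordinate
$t$, that is, $\C_u$ $(i,j)$-shatters $S\cup\{t\}$. This is the test made for $\mathbf c'$ at
step $t$, so $t\in S_{h,j}$ for some $h<j$. But the record of $\mathbf c$ can have
$t\in S_{h,j}$ only if $c_t=j$. This contradiction proves (\ref{eq:main}).
\hfill$\square$

\section{A product construction}
The lower bound in \cite{FS} applies the product construction of Anstee, Griggs and Sali
\cite{AGS} to extremal codes for Theorem~\ref{thm:sauer}. We use the same construction with
identity matrices as factors, which can be checked directly. If $p=0$, a single codeword
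suffices. The following statement therefore completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:lower}
For $n\ge p\ge1$, some code of size $\lfloor n/p\rfloor^p$ satisfies the hypothesis of
Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
Choose $p$ disjoint blocks of $\lfloor n/p\rfloor$ coordinates, and assign $s_{i,j}-1$ of
them to each pair $i<j$. Take all words that are $0$ outside the blocks and, on each block
assigned to $(i,j)$, have one entry $j$ and all other entries $i$. There are
$\lfloor n/p\rfloor^p$ of them.

Let $S$ be $(i,j)$-shattered. Each coordinate of $S$ takes both values $i$ and $j$, so it
lies in a block assigned to $(i,j)$. Some codeword equals $j$ throughout $S$, so $S$ meets
each of these blocks at most once. Thus $|S|\le s_{i,j}-1$.
\end{proof}

\section{Open problems}
The problem raised in \cite{FS} of finding the exact maximum in Theorem~\ref{thm:main} is
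not settled here. One may ask how many of the systems counted in (\ref{eq:main}) can occur
as records of a single code.

Since the injectivity argument looks at one pair of symbols only, it also gives a bound
when some pairs are unrestricted.

\begin{prop}\label{prop:graph}
Let $G=((k),E)$ be a graph with independence number $a$. Suppose that for every edge
$e=\{i,j\}$, $i<j$, the code $\C\subseteq(k)^n$ has no $(i,j)$-shattered set of size
$s_e\ge1$. Then
\[
|\C|\le\sum_{0\le\alpha_e\le s_e-1}
\binom{n}{(\alpha_e)_{e\in E},\,n-\sum_e\alpha_e}\,a^{\,n-\sum_e\alpha_e}.
\]
\end{prop}
\begin{proof}
Apply the greedy rule with the pairs in $E$ only, and consider the codewords with a given
record, whose sets have sizes $\alpha_e$. The record determines their entries at
$\sum_e\alpha_e$ coordinates. By the argument of Section~\ref{sec:proof}, the two symbols at
the first difference of two such codewords do not form an edge. Hence, at each remaining
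coordinate, at most $a$ symbols can follow a given prefix. So at most
$a^{\,n-\sum_e\alpha_e}$ codewords share the record.
\end{proof}

For the complete graph this is (\ref{eq:main}). For a single edge $e$ it reads
$\sum_{\alpha<s_e}\binom n\alpha(k-1)^{n-\alpha}$, the exact value given by Dillon and Sali
\cite[Proposition 3.1]{DS}. The base $a$ is always correct, since one can take all words
over a largest independent set. The polynomial factor need not be. If $k=3$, the edges are
$\{0,1\}$ and $\{1,2\}$, and $s_{0,1}=1$, then each coordinate takes at most two values, so
$|\C|\le2^n$ whatever $s_{1,2}$ is. What is the correct factor for a general graph?

\end{document}
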